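# Flat extensions without flatness in the truncated K-moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Curto–Fialkow theorem produces a K-representing measure from a flat positive moment matrix. We obtain the same conclusion under a weaker hypothesis, which is an open condition on the leading forms of the column relations. With moments of degree 2n in N variables, flatness certifies O(N^{n−1}) atoms. The new condition certifies Θ(Nⁿ) generic atoms for every n ≥ 2, and it reaches a proportion 1−o(1) of the size of the moment matrix as n, N → ∞. We also prove two sharp criteria that involve only ranks. The first contains both the flat extension theorem and Blekherman's 3n−3 theorem. The second weakens the flatness hypothesis on the ball.

## 1. Introduction

Let $S=\mathbb R[x_1,\dots,x_N]$. Write $S_j$ for the forms of degree $j$ and $P_j$ for the polynomials of degree at most $j$. A truncated moment sequence of degree $2n\ge2$ is a linear functional $L$ on $P_{2n}$. For $j\le n$, the moment matrix $M(j)$ represents the form $(f,g)\mapsto L(fg)$ on $P_j$. Put
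$$r_j=\operatorname{rank}M(j),\qquad r=r_n,\qquad W=\ker M(n)\subseteq P_n .$$
We call $L$ *positive* if $M(n)\succeq0$, and *flat* if $r_n=r_{n-1}$. Let $K=\{x: q_i(x)\ge0\text{ for all }i\}$ for finitely many polynomials $q_i$.

### Known results

Curto and Fialkow [CF2, Theorem 1.1], building on [CF1], proved that $L$ has an $r$-atomic representing measure on $K$ if and only if $M(n)$ is positive and has a flat extension $M(n+1)$ with positive localizing matrices. The ranks of these matrices count the atoms on the sets $\{q_i=0\}$. They point out that no satisfactory general test for the existence of a flat extension is available.

The strongest later and related results that I know are the following.

- **Flat extension theorems.** Shorter proofs are given in [La, Sch]. There are versions for other monomial sets [LM] and for matrix-valued moments [MS]. All assume flatness. For scalar data of degree $2n$, this forces $r\le\dim P_{n-1}$.
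- **The extremal case.** If $W$ has exactly $r$ real zeros, a measure exists if and only if $L$ is positive and satisfies additional "consistency" equations [CFM].
- **Low rank.** Blekherman [B] proved that a positive $L$ with $n\ge3$ and $r\le3n-3$ is a positive combination of $r$ evaluations on $\mathbb{RP}^N$.
- **Generic atoms.** For $r\le\dim P_{n-1}$, the $r$-th secant variety of the Veronese variety $v_{2n}(\mathbb P^N)$ is an irreducible component of the locus $\operatorname{rank}M(n)\le r$ [IK, Theorem 4.10A]. Landsberg and Ottaviani [LO] record this as the best general bound they know in even degree.
- **Recovery.** Kang and Yang [KY] show that $\Theta(N^n)$ generic atoms, fewer than $\frac12(\dim P_n+1)$ in number, span a simplicial face of the cone of positive functionals and can be recovered. See also [SLK]. These results start from data known to be atomic.

### New results

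Let $I(L)\subseteq S_n$ be the space of degree-$n$ parts of the elements of $W$. For positive $L$ it has codimension $r_n-r_{n-1}$, so flatness means $I(L)=S_n$.

**Definition.** A subspace $I\subseteq S_n$ with basis $f_1,\dots,f_s$ is *admissible* if:

- **(Q1)** $S_1\cdot I=S_{n+1}$.
- **(Q2)** Whenever $\sum_a g_af_a=0$ with $g_a\in S_{n+1}$, there is a skew-symmetric matrix $(\ell_{ab})$ of linear forms with $g_a=\sum_b\ell_{ab}f_b$.

We call $L$ *quasi-flat* if $I(L)$ is admissible.

These conditions say that two matrices built from $I$ have the largest possible rank. The space $S_n$ is admissible (Proposition 4), so positive flat functionals are quasi-flat.

**Theorem A.** *Let $L$ be positive and quasi-flat, and let $J$ be the ideal generated by $W$.*

1. *$L$ extends uniquely to a functional $\tilde L$ on $S$ that vanishes on $J$.*
2. *$L$ has exactly one representing measure $\mu$. It has $r$ atoms, and its support is the real zero set of $W$. In particular, $M(n)$ has a flat extension.*
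3. *$\mu$ is supported in $K$ if and only if every localizing form $(f,g)\mapsto\tilde L(q_ifg)$ on $P_n$ is positive semidefinite. The rank of this form is $r$ minus the number of atoms on $\{q_i=0\}$.*

Applied to a flat extension $M(n+1)$, this gives the nontrivial part of [CF2, Theorem 1.1]. In Theorem A the flat extension is a conclusion, and neither consistency nor recursive generation is assumed.

**Example.** Let $n\ge3$, split the variables into $n$ classes, and order the columns of $M(n)\succeq0$ by a graded monomial order. Suppose that every column of degree $n$ is a combination of earlier columns, except possibly the products of one variable from each class. Then $L$ is quasi-flat (Section 3). Flatness would allow no exceptions.

**Theorem B.** *Let $E$ be any one of the following numbers.*

1. *$\binom{\lfloor N/7\rfloor}{2}$, if $n=2$.*
2. *$\lfloor N/n\rfloor^n$, if $n\ge3$.*
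3. *$\bigl(1-3/t-t^3e^{-m/(4t^3)}\bigr)\dim S_n$, where $m=\min(n,N)$ and $t\ge2$ is an integer with $t^3\le N$.*

*If $r\le\dim P_{n-1}+E$, then for all $r$-tuples of points in a nonempty Zariski-open subset of $(\mathbb R^N)^r$, and all positive weights, the resulting functional is quasi-flat of rank $r$.*

Since $r\le\dim P_n$ always holds, the order $N^n$ is optimal. Taking $t=\lfloor(m/(8\log m))^{1/3}\rfloor$ covers all ranks up to
$$\bigl(1-O((\log m/m)^{1/3})\bigr)\dim P_n .$$
For sextic data in 30 variables, flatness allows 496 atoms and Theorem B allows 1496.

**Corollary.** *Let $L$ be positive and quasi-flat of rank $r$. Such an $L$ exists for every $r$ in the range of Theorem B.*

1. *Every real functional near $L$ whose moment matrix has rank at most $r$ has a unique representing measure, which is $r$-atomic.*
2. *The $r$-th secant variety of $v_{2n}(\mathbb P^N_{\mathbb C})$ is an irreducible component of the locus $\operatorname{rank}M(n)\le r$.*

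The last theorem uses only positivity and ranks. By *evaluation at a point of $\mathbb{RP}^N$* we mean evaluating the degree-$2n$ homogenization at a representative vector.

**Theorem C.** *Let $L$ be positive.*

**(a)** *Suppose that*
$$r_n-r_{n-k}\le3k-3\quad\text{for some }1\le k\le n-1 .$$
*Then $L$ is a positive combination of $r$ evaluations at points of $\mathbb{RP}^N$. In particular, $L|_{P_{2n-1}}$ has a representing measure on $\mathbb R^N$ with at most $r$ atoms. So does $L$ itself, if $I(L)$ has no common real zero other than $0$.*

**(b)** *Suppose that $L((1-|x|^2)f^2)\ge0$ for all $f\in P_{n-1}$, and that*
$$r_n-r_{n-k}\le2k-2\quad\text{for some }1\le k\le n .$$
*Then $L$ has an $r$-atomic representing measure on the closed unit ball.*

*For $N\ge2$, neither bound can be raised by one for any $k$. Here $n\ge3$ in (a) and $n\ge2$ in (b).*

In both parts, $k=1$ is flatness. Section 5 also derives Blekherman's theorem from (a). Unlike that theorem, (a) places no bound on $r$. Points at infinity cannot be avoided in (a), as the univariate sequence $(1,0,\dots,0,1)$ shows.

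These criteria are sufficient but not necessary for a measure to exist. I do not claim that the constants in Theorem B are optimal for fixed $n$.

## 2. Proof of Theorem A

We lower degrees by lifting relations among leading forms, as in Macaulay's theory of H-bases. Schweighofer [Sch] uses a related Gröbner basis argument in the flat case.

Choose $p_1,\dots,p_s\in W$ whose degree-$n$ parts $f_1,\dots,f_s$ form a basis of $I=I(L)$. Let $J_0=(p_1,\dots,p_s)$. A relation $\sum g_af_a=0$ with $g_a\in S_{d-n}$ is said to have degree $d$. It is *Koszul* if $g_a=\sum_bc_{ab}f_b$ for a skew matrix with entries in $S_{d-2n}$.

**Step 1: every relation of degree $d\ge2n+1$ is Koszul.** By (Q1), $S/(I)$ vanishes in degrees above $n$. The Koszul complex on the variables shows that $\operatorname{Tor}_2^S(S/(I),\mathbb R)$ is a subquotient of $\Lambda^2S_1\otimes S/(I)$. It therefore vanishes in degrees above $n+2$.

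The $f_a$ generate $(I)$ minimally, so their module of relations is generated in degrees at most $n+2\le2n+1$. Every relation of degree $d\ge2n+1$ is thus an $S$-linear combination of relations of degree $2n+1$. These are Koszul by (Q2).

**Step 2: $L$ vanishes on $J_0\cap P_{2n}$.** Write an element of this space as $g=\sum g_ap_a$, with $d=n+\max_a\deg g_a$ minimal.

Suppose that $d>2n$. The parts of degree $d-n$ of the $g_a$ then form a relation among the $f_a$. By Step 1 they equal $\sum_bc_{ab}f_b$ with $c$ skew. Replacing $g_a$ by $g_a-\sum_bc_{ab}p_b$ preserves $g$ and lowers $d$, a contradiction.

Hence all $g_a$ lie in $P_n$, and $L(g)=0$ because $p_a\in W$.

**Step 3: the extension.** By (Q1) and induction on the degree, $S=P_n+J_0$. By Step 2, $L$ extends uniquely to a functional $\tilde L$ that vanishes on $J_0$.

The set $\{f:\tilde L(fS)=0\}$ is an ideal containing $J_0$. Since $S=P_n+J_0$, its intersection with $P_n$ is $W$. It therefore equals $W+J_0$, and so equals $J$. This proves (1) and gives
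$$S/J\cong P_n/W,\qquad\dim S/J=r. \tag{2.1}$$
Steps 1–3 do not use positivity, and they also hold over $\mathbb C$.

**Step 4: the measure.** By positivity and (2.1), $\tilde L(fg)$ is an inner product on $S/J$. The multiplications by the $x_i$ are commuting symmetric operators. Take an orthonormal joint eigenbasis $e_1,\dots,e_r$, with joint eigenvalues $v_1,\dots,v_r\in\mathbb R^N$, and write $1=\sum c_je_j$.

The class of $f$ is $\sum c_jf(v_j)e_j$. Since $P_n$ maps onto $S/J$, all $c_j$ are nonzero and $f\mapsto(f(v_j))_j$ maps $P_n$ onto $\mathbb R^r$. Thus the $v_j$ are distinct, $J$ is their vanishing ideal, and $\mu=\sum c_j^2\delta_{v_j}$ represents $\tilde L$.

Any representing measure of $L$ is supported on the zero set of $W$, which is $\{v_1,\dots,v_r\}$. Interpolation in $P_n$ then determines its weights. This proves (2).

In the coordinates $(f(v_j))_j$, the $i$-th localizing form is diagonal with entries $c_j^2q_i(v_j)$. This proves (3), as in [La]. ∎

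## 3. Admissible spaces of large codimension

**Lemma 1.** *Admissibility is invariant under linear changes of variables, and it is Zariski-open among subspaces of a given dimension. Any subspace of $S_n$ that contains an admissible subspace is admissible.*

*Proof.* Invariance is clear. Condition (Q2) is exactness in the middle of the complex
$$\Lambda^2I\otimes S_1\longrightarrow I\otimes S_{n+1}\longrightarrow S_{2n+1}.$$
Condition (Q1) is open and makes the second map surjective. The kernel of that map then has constant dimension, so exactness is open too.

For the last claim, it suffices to adjoin one form $f$ to $I$. Given $\sum g_af_a+gf=0$, use (Q1) to write $g=\sum\ell_af_a$. Then $\sum(g_a+\ell_af)f_a=0$. By (Q2), $g_a=\sum_b\ell_{ab}f_b-\ell_af$ with $(\ell_{ab})$ skew. Together with $g=\sum\ell_af_a$, this is the required skew expression. ∎

Let $\mathcal E$ be a set of monomials of degree $n$. Call the other monomials of degree $n$ *allowed*, and let $I_{\mathcal E}$ be their span.

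For a monomial $\gamma$ of degree $2n+1$, let $\widehat G_\gamma$ be the graph on its divisors of degree $n$ in which $u\sim u'$ when $uu'\mid\gamma$. Loops are permitted. Let $G_\gamma$ be the subgraph induced on the allowed divisors.

**Lemma 2.** *$I_{\mathcal E}$ satisfies (Q1) if and only if every monomial of degree $n+1$ has an allowed divisor. In that case it satisfies (Q2) if and only if every $G_\gamma$ is connected.*

*Proof.* The first claim is clear. The relations of multidegree $\gamma$ are the vectors indexed by the vertices of $G_\gamma$ whose coordinates sum to zero. The Koszul relations are spanned by the differences $e_u-e_{u'}$ along edges. The two spaces agree exactly when the graph is connected. ∎

**Lemma 3.** *Suppose that $I_{\mathcal E}$ satisfies (Q1), and fix $\gamma$. Then $G_\gamma$ is connected if the following holds.*

**(H)** *Whenever $\gamma=uvxy$ with $u\in\mathcal E$ and $x,y$ variables, there is a variable $z\mid u$ such that $ux/z$, $uy/z$ and $vz$ are all allowed.*

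*Proof.* First, $\widehat G_\gamma$ is connected. Any two of its vertices are linked by a sequence of exchanges $vx\to vy$ with $x\ne y$, through divisors of $\gamma$. In each exchange, $\gamma/(vxy)$ is a common neighbour.

By (Q1), every vertex $u$ of $\widehat G_\gamma$ has an allowed neighbour. We claim that all its allowed neighbours lie in one component $c(u)$ of $G_\gamma$.

If $u$ is allowed, take the component of $u$. If $u\in\mathcal E$, two distinct allowed neighbours have the form $vx$ and $vy$, with $\gamma=uvxy$. Choose $z$ by (H) and write $u=wz$. Then
$$vx\sim wy\sim vz\sim wx\sim vy \tag{3.1}$$
is a walk in $G_\gamma$. This proves the claim.

Next we show that $u\sim u'$ implies $c(u)=c(u')$. This is immediate if either vertex is allowed. Otherwise write $\gamma=uu'x$. An allowed neighbour of $u$ divides $u'x$ and differs from $u'$. It therefore has the form $vx$, where $u'=vy$. Choose $z$ by (H) and write $u=wz$. The first four vertices of (3.1) are allowed, and they join $vx$ to the neighbour $wx$ of $u'$.

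Thus $c$ is constant on the connected graph $\widehat G_\gamma$, and $G_\gamma$ is connected. ∎

**Proposition 4.** *$I_{\mathcal E}$ is admissible in each of the following cases.*

1. *$\mathcal E=\varnothing$.*
2. *$n\ge3$, the variables are split into $n$ classes, and $\mathcal E$ consists of the products of one variable from each class.*
3. *The variables are coloured by elements of $(\mathbb Z/t)^3$, and $\tau\in(\mathbb Z/t)^3$. Let $\sigma(u)$ be the sum of the colours of the factors of $u$, counted with multiplicity. The set $\mathcal E$ consists of those $u$ that contain every colour and for which $\sigma(u)$ differs from $\tau$ in all three coordinates.*
4. *$n=2$, and $\mathcal E$ consists of pairwise coprime squarefree monomials.*

The colouring in (3) is modelled on the Turán constructions of Frankl and Rödl [FR].

*Proof.* **(1)** Condition (H) is vacuous.

**(2)** A monomial of degree $n+1$ has two factors in the same class. Any degree-$n$ divisor containing both is allowed, which gives (Q1).

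In (H), each of the three requirements rules out at most one class for $z$. So (H) holds when $n\ge4$.

When $n=3$, (H) can fail only if $x$ and $y$ lie in different classes $A$ and $B$, and $v$ has type $AB$. Then $\gamma$ has type $A^3B^3C$, and we check connectivity directly. There is a unique vertex of type $AAA$. The other allowed types are covered by
$$ABB\to AAC\to BBB\to AAA,\qquad AAB\to BBC\to AAA,$$
where an arrow means that every vertex of the first type has a neighbour of the second.

**(3)** Given $u\in\mathcal E$ and $v,x,y$, there is a colour $g$ with
$$(\sigma(ux)-g)_1=\tau_1,\qquad(\sigma(uy)-g)_2=\tau_2,\qquad(\sigma(v)+g)_3=\tau_3 .$$
Some variable $z\mid u$ has this colour, which proves (H). The first equation alone gives an allowed divisor of $ux$, which proves (Q1).

**(4)** A cubic monomial either has a square factor or has three quadratic divisors, at most one of which lies in $\mathcal E$. This gives (Q1).

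If $\gamma$ is squarefree, $G_\gamma$ is the Petersen graph with at most two vertices deleted. It is connected because the Petersen graph is 3-connected.

Otherwise write $\gamma=x^2\delta$. The vertex $x^2$ is allowed and is adjacent to every vertex dividing $\delta$. Any other vertex has the form $xy$, with $y\ne x$ and $\delta=yzw$. If $zw$ is allowed, use $xy\sim zw$. If it is not, then $z\ne w$, and we consider the walks
$$xy\sim xz\sim yw,\qquad xy\sim xw\sim yz .$$
Both end at divisors of $\delta$. The first meets $\mathcal E$ only if $x=w$ or $y=z$. The second meets $\mathcal E$ only if $x=z$ or $y=w$. Since $x\neq y$ and $z\ne w$, at least one of them avoids $\mathcal E$. ∎

We can now justify the Example. There, $I(L)$ contains a form $u+(\text{smaller monomials})$ for each $u$ allowed in case (2). Rescale the variables with weights that induce the monomial order in degree $n$. The span of these forms then tends to $I_{\mathcal E}$, so $I(L)$ is admissible by Lemma 1.

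## 4. Proof of Theorem B and the Corollary

For a finite set $\Gamma\subset\mathbb R^N$, let $W(\Gamma)$ consist of the elements of $P_n$ that vanish on $\Gamma$. Let $I(\Gamma)$ be the space of their degree-$n$ parts. Call $\Gamma$ *good* if $P_n\to\mathbb R^\Gamma$ is onto and $I(\Gamma)$ is admissible.

For any positive weights on $\Gamma$ we have $W=W(\Gamma)$. So a good set gives a quasi-flat functional of rank $|\Gamma|$.

Subsets of good sets are good, by Lemma 1. Goodness is also Zariski-open. To see this, fix a good $\Gamma_0$, a complement $B$ of $W(\Gamma_0)$ in $P_n$, and elements $p_a\in W(\Gamma_0)$ lifting a basis of $I(\Gamma_0)$. On a Zariski neighbourhood of $\Gamma_0$, interpolation from $B$ is unique. Subtracting from each $p_a$ its interpolant gives elements of $W(\Gamma)$ that depend regularly on $\Gamma$. By Lemma 1, their degree-$n$ parts span an admissible space on a smaller neighbourhood, and so $I(\Gamma)$ is admissible there.

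It therefore suffices to find one good set with at least $\dim P_{n-1}+E$ points.

### Cases 2 and 3

We use the classical lifting of monomial ideals to lattice points. Given $\mathcal E$ from Proposition 4, let
$$\Gamma=\{\alpha\in\mathbb Z_{\ge0}^N:\ |\alpha|<n\ \text{ or }\ x^\alpha\in\mathcal E\}.$$
The polynomial $p_\alpha=\prod_i\prod_{j=0}^{\alpha_i-1}(x_i-j)$ is nonzero at $\beta\in\mathbb Z_{\ge0}^N$ exactly when $\beta\ge\alpha$ coordinatewise.

By triangularity, $P_n\to\mathbb R^\Gamma$ is onto. If $x^\alpha$ is allowed, then $p_\alpha$ vanishes on $\Gamma$. Hence $I(\Gamma)\supseteq I_{\mathcal E}$, and $\Gamma$ is a good set with $\dim P_{n-1}+|\mathcal E|$ points.

In Proposition 4(2), balanced classes give $|\mathcal E|\ge\lfloor N/n\rfloor^n$.

In Proposition 4(3), use every colour at least $c=\lfloor N/t^3\rfloor\ge N/(2t^3)$ times. The proportion of monomials of degree $n$ that miss a given colour is at most
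$$\prod_{j=0}^{n-1}\frac{N-c+j}{N+j}\le e^{-cn/(N+n)}\le e^{-m/(4t^3)} .$$
A monomial containing every colour lies in $\mathcal E$ for a proportion $(1-1/t)^3$ of the choices of $\tau$. By averaging, some $\tau$ gives the stated bound.

### Case 1

Let $k=\lfloor N/7\rfloor$. Form blocks $1,\dots,k$ of seven variables each, and regard each remaining variable as a further block. For $a\le k$, let $c_a^\varepsilon(s)\in\mathbb R^N$ have coordinates
$$(1,s,s^2,s^3,\varepsilon s^4,\varepsilon s^5,\varepsilon s^6)$$
in block $a$, and zero elsewhere. Write $f(\cdot,\cdot)$ for the polar form of $f\in S_2$, and put
$$I_0=\{f\in S_2:\ f(c_a^0(b),c_b^0(a))=0\ \text{ for }1\le a<b\le k\}.$$
This space has codimension $\binom k2$, and it is homogeneous for the multigrading by blocks.

*The space $I_0$ is admissible.* Conditions (Q1) and (Q2) can be checked in one multidegree at a time. Each relevant multidegree has total degree at most five, so it involves a set $\Sigma$ of at most five blocks.

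For $a\in\Sigma$ with $a\le k$, there are at most four vectors $c_a^0(b)$ with $b\in\Sigma\setminus\{a\}$ and $b\le k$. They are independent, by the Vandermonde determinant. Change coordinates within the blocks so that they become basis vectors. The part of $I_0$ in the variables of $\Sigma$ then has the form in Proposition 4(4), which proves the claim.

*Construction of $\Gamma$.* For $\varepsilon\ne0$, take as base points the origin, the points $c_a^\varepsilon(s)$ for $a\le k$ and $s=1,\dots,7$, and the unit vectors of the remaining variables. These are $N+1$ affinely independent points. Let $\Gamma$ consist of them and the points $c_a^\varepsilon(b)+c_b^\varepsilon(a)$ for $a<b$.

Let $\lambda_1,\dots,\lambda_7$ be the Lagrange polynomials for the nodes $1,\dots,7$. The functionals
$$w_{ab}^\varepsilon(f)=f\bigl(c_a^\varepsilon(b)+c_b^\varepsilon(a)\bigr)-\sum_s\lambda_s(b)f(c_a^\varepsilon(s))-\sum_s\lambda_s(a)f(c_b^\varepsilon(s))+f(0)$$
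vanish on $P_1$. For $f\in S_2$, the polynomial $f(c_a^0(s))$ has degree at most six in $s$. Hence
$$w_{ab}^0(f)=2f(c_a^0(b),c_b^0(a)).$$

For small $\varepsilon\neq0$, the $w_{ab}^\varepsilon$ are therefore independent on $S_2$. It follows that $P_2\to\mathbb R^\Gamma$ is onto. Their common kernel $I_\varepsilon\subseteq S_2$ tends to $I_0$, so it is admissible.

If $f\in I_\varepsilon$, then $f$ minus its affine interpolant at the base points vanishes on all of $\Gamma$. Thus $I(\Gamma)\supseteq I_\varepsilon$, and $\Gamma$ is a good set with $N+1+\binom k2$ points. ∎

### Proof of the Corollary

Let $L'$ be a real or complex functional near $L$ whose moment matrix has rank at most $r$. The rank is then exactly $r$, and the kernel $W'$ varies continuously with $L'$. So $I(L')$ contains a subspace close to $I(L)$, and it is admissible by Lemma 1.

If $L'$ is real, the $r$ positive eigenvalues of $M(n)$ persist. Then $L'$ is positive, and Theorem A gives (1).

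If $L'$ is complex, (2.1) gives an algebra $S_{\mathbb C}/J'$ of dimension $r$. Fix a complement $B$ of $W$ in $P_n$. By (Q1), the natural map $B\oplus(P_1\otimes W')\to P_{n+1}$ is onto, so locally it has a right inverse that is continuous in $L'$. Hence the multiplication matrices on $B\cong S_{\mathbb C}/J'$ are continuous in $L'$.

A linear form that separates the atoms of $L$ therefore still has $r$ distinct eigenvalues. So $S_{\mathbb C}/J'\cong\mathbb C^r$, and $L'$ is a combination of $r$ evaluations.

Now take an irreducible component of the rank locus that contains the secant variety. We have shown that a nonempty Euclidean-open subset of it lies in the secant variety. The two are therefore equal. ∎

## 5. Proof of Theorem C

Homogenize. With $R=\mathbb R[x_0,\dots,x_N]$, we regard $L$ as a functional on $R_{2n}$, and $W$ as a subspace of $R_n$. Each nonzero linear form $\ell$ gives an affine chart $\ell=1$, in which
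$$r_n-r_{n-k}=\dim R_n/(W+\ell^kR_{n-k}).$$
We assume only that the rank bound holds in *some* chart. It then holds for generic $\ell$. It also passes to every positive functional whose kernel contains $W$.

We will use the following **subtraction step**. Let $\zeta\in\mathbb{RP}^N$ be a common zero of $W$. Then $f\mapsto f(\zeta)$ is a nonzero functional on the Euclidean space $R_n/W$. Hence, for a suitable $t>0$, the functional $L-t\,\mathrm{ev}_\zeta$ is positive of rank $r-1$, and its kernel contains $W$.

### 5.1 A generic chart

**Lemma 5.** *For generic $\ell$, if $f\in R_{n-1}$ and $\ell f\in W$, then $R_1f\subseteq W$.*

*Proof.* Choose $\ell$ so that the multiplication map $m_\ell:R_{n-1}\to R_n/W$ has maximal rank, and let $\ell'\in R_1$. Then $m_{\ell'}(\ker m_\ell)\subseteq\operatorname{im}m_\ell$. Otherwise $m_{\ell+t\ell'}$ would have larger rank for small $t\ne0$.

Thus $\ell'f\equiv\ell g\pmod W$ for some $g\in R_{n-1}$, and
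$$L((\ell'f)^2)=L(\ell'f\cdot\ell g)=L(\ell f\cdot\ell'g)=0 .$$
By positivity, $\ell'f\in W$. ∎

Work in a chart where both Lemma 5 and the rank bound hold, and call its coordinates $x_1,\dots,x_N$ again. Then $x_i(W\cap P_{n-1})\subseteq W$.

Let $I_j$ be the space of degree-$j$ parts of $W\cap P_j$. It has codimension $h_j=r_j-r_{j-1}$ in $S_j$, and $S_1I_j\subseteq I_{j+1}$ for $j<n$.

We use these special cases of the theorems of Macaulay and Gotzmann [BH, §§4.2–4.3]:

> If $U\subseteq S_j$ has codimension $c\le j$, then $S_1U$ has codimension at most $c$. If equality holds, then $S_iU$ has codimension $c$ for every $i$. When equality holds and $c\ge1$, the space $U$ therefore has a common zero in $\mathbb C^N\setminus\{0\}$.

Suppose that $h_n\ge1$. Under (a), the sum $h_{n-k+1}+\dots+h_{n-1}$ has $k-1$ terms and is at most $3k-4$. So $h_j\le2$ for some $2\le j\le n-1$. Under (b), we find in the same way that $h_j\le1$ for some $1\le j\le n-1$. Macaulay's bound then gives
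$$\text{under (a): }\ n\ge3\text{ and }1\le h_n\le h_{n-1}\le2; \tag{5.1}$$
$$\text{under (b): }\ n\ge2\text{ and }h_n=h_{n-1}=1. \tag{5.2}$$

### 5.2 The case $h_n=1$

We use commuting extensions, as in cubature theory [DST]. Give $H=P_n/W$ the inner product $L(fg)$. Let $H_j$ be the orthogonal complement of the image of $P_{j-1}$ in the image of $P_j$, so that $\dim H_j=h_j$. Let $H'$ be the image of $P_{n-1}$, and let $u$ be a unit vector spanning $H_n$.

Multiplication by $x_i$ is well defined as a map $H'\to H$. It has the form
$$x_if=X_if+\langle f,a_i\rangle u ,$$
where $X_i$ is symmetric on $H'$ and $a_i\in H_{n-1}$. The $a_i$ are not all zero. After a linear change of variables, $a_1,\dots,a_d$ are independent and the others vanish, where $1\le d\le h_{n-1}$.

The identity $\langle x_if,x_jg\rangle=\langle x_jf,x_ig\rangle$ gives
$$X_iX_j+a_ia_j^T=X_jX_i+a_ja_i^T. \tag{5.3}$$
For $g\in P_{n-2}$ we have $\langle X_ia_j,g\rangle=\langle u,x_jx_ig\rangle$, which is symmetric in $i$ and $j$. Hence
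$$X_ia_j-X_ja_i\in H_{n-1}. \tag{5.4}$$

For real numbers $b_i$, put
$$Z_i=\begin{pmatrix}X_i&a_i\\ a_i^T&b_i\end{pmatrix}.$$
By (5.3), these symmetric operators commute if and only if
$$X_ia_j+b_ja_i=X_ja_i+b_ia_j\quad\text{for all }i,j. \tag{5.5}$$

Suppose that they commute. Then $f(Z)[1]=[f]$ for $f\in P_n$, and so $L(F)=\langle F(Z)[1],[1]\rangle$ for $F\in P_{2n}$. Since $[1]$ is cyclic, $p(Z)=0$ for every $p\in W$. Thus **every joint eigenvalue of the $Z_i$ is a real zero of $W$.**

### 5.3 Proof of (a)

Let $L\ne0$. We first show that $W$ has a complex projective zero. By (5.1), there are four cases.

- **$h_n=0$.** Apply Theorem A.

- **$h_n=h_{n-1}\in\{1,2\}$.** Macaulay's bound gives $S_1I_{n-1}=I_n$. Gotzmann's theorem then gives a nontrivial zero of $I_n$, which is a zero of $W$ at infinity.

- **$(h_{n-1},h_n)=(2,1)$ and $d=1$.** The only monomial in $P_n$ that is not orthogonal to $u$ is $x_1^n$. Its coefficient therefore vanishes in every element of $W$. So the point at infinity on the $x_1$-axis is a zero of $W$.

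- **$(h_{n-1},h_n)=(2,1)$ and $d=2$.** Now $a_1,a_2$ is a basis of $H_{n-1}$. By (5.4), we can choose $b_1,b_2$ so that (5.5) holds for $(i,j)=(1,2)$.

  Let $j\ge3$. By (5.3), $X_j$ commutes with $X_1$ and $X_2$, and hence with
  $$[X_1,X_2]=a_2a_1^T-a_1a_2^T .$$
  So $X_j$ preserves the range $H_{n-1}$ of this commutator. On that plane, $X_j$ is symmetric and commutes with a nonzero skew operator. It therefore acts there as a scalar, which we take as $b_j$.

  All the equations (5.5) now hold, and $W$ has a real zero.

Next we obtain a real zero in every case, using the extreme-ray argument of [B]. The positive functionals form a closed pointed convex cone, so $L$ is a sum of extreme elements. Let $L_1\ne0$ be one of them. Its kernel $W_1$ contains $W$, so the preceding argument gives a complex zero $\zeta$ of $W_1$.

Let $\Lambda$ be the real or the imaginary part of $\mathrm{ev}_\zeta$. It vanishes on $W_1R_n$, so $L_1\pm\varepsilon\Lambda$ is positive for small $\varepsilon$. By extremality, $\Lambda\in\mathbb RL_1$. Thus $\mathrm{ev}_\zeta$ is a complex multiple of a real functional, which forces $\zeta\in\mathbb{RP}^N$.

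The subtraction step and induction on $r$ now express $L$ as a positive combination of $r$ evaluations, all at zeros of $W$. Return to the original chart. Evaluations at infinity vanish on $P_{2n-1}$, and they can occur only at nonzero real zeros of $I(L)$. This proves (a). ∎

**Blekherman's theorem follows.** Suppose that $n\ge3$ and $r\le3n-3$, and pass to a generic chart. If $r_1\ge3$, the hypothesis of (a) holds with $k=n-1$. Otherwise all $h_j$ are at most $1$, and it holds with $k=2$.

### 5.4 Proof of (b)

Let $\tilde q$ be the homogenization of $1-|x|^2$ from the original chart, and let $q$ be its dehomogenization in the generic chart. Then $L(qf^2)\ge0$ for $f\in P_{n-1}$. The real projective points with $\tilde q\ge0$ are exactly the points of the original ball. We use induction on $r$.

If $h_n=0$, Theorem A gives an $r$-atomic measure. Since $P_{n-1}$ interpolates on its support, $q\ge0$ at every atom, and we are done.

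Otherwise $h_n=h_{n-1}=d=1$, by (5.2). For $j\ge2$, (5.4) gives $X_ja_1=b_ja_1$ for some $b_j$. With these $b_j$, the equations (5.5) hold for *every* choice of $b_1$.

Consider the subspace and the line
$$U=\{v\in H: Z_jv=b_jv\text{ for all }j\ge2\},\qquad \mathcal L=\{x: x_j=b_j\text{ for all }j\ge2\}.$$
The subspace $U$ is invariant under all the $Z_i$, and it contains $u$ and $a_1$. The joint eigenvalues on $U$ lie on $\mathcal L$.

Since $\langle Z_1u,u\rangle=b_1$ can be arbitrarily large, $W$ has infinitely many zeros on $\mathcal L$. So $W$ vanishes on the projective closure of $\mathcal L$.

Write $a_1=[f]$ with $f\in P_{n-1}$. Then $\langle q(Z)a_1,a_1\rangle=L(qf^2)\ge0$, so $q\ge0$ somewhere on $\mathcal L$. The projective closure of $\mathcal L$ also meets the original hyperplane at infinity, where $\tilde q<0$. It therefore contains a real point $\zeta$ with $\tilde q(\zeta)=0$.

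The subtraction step at $\zeta$ lowers the rank and leaves the localizing form unchanged. Induction gives a measure on the ball with at most $r$ atoms. Since $M(n)$ has rank $r$, there are exactly $r$. ∎

### 5.5 Sharpness

Both examples lie in the plane of the first two coordinates, which we call $x$ and $y$.

**Part (a).** We use Blekherman's construction with one negative weight [B]. Let $\Gamma=\{0,1,2\}\times\{0,\dots,n-1\}$.

Reduction modulo $x(x-1)(x-2)$ and $\prod_{b=0}^{n-1}(y-b)$ shows that $\dim P_j|_\Gamma=3j$ for $1\le j\le n-1$, and that $\dim P_n|_\Gamma=3n-1$. The single relation on $P_n|_\Gamma$ is the mixed difference
$$\sum_{v\in\Gamma}c_vf(v)=0,\qquad c_{(a,b)}=(-1)^{a+b}\binom2a\binom{n-1}b .$$
Put $C=\sum_{v\ne0}c_v^2$ and
$$L(f)=\sum_{v\ne0}f(v)-f(0)/C .$$

By the Cauchy–Schwarz inequality, $L$ is positive. Its null space in $P_n|_\Gamma$ is spanned by the element $g$ with $g(v)=c_v$ for $v\ne0$. This element is not in $P_{n-1}|_\Gamma$. If it were, we would have
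$$0=L(g\cdot xg)=\sum_{v\ne0}x(v)c_v^2>0 .$$
Hence $r_n=3n-2$, and $r_j=3j$ for $1\le j\le n-1$. Thus $r_n-r_{n-k}=3k-2$ for every $1\le k\le n-1$.

The common projective zeros of $W$ lie in $\Gamma$, and the evaluations on $\Gamma$ are independent on $P_{2n}$. The negative weight is therefore forced, and $L$ is not a positive combination of evaluations.

**Part (b).** Let $\Gamma=\{0,1\}\times\{0,\dots,n-1\}$. Choose a ball centred at $(1,n-1,0,\dots,0)$ that excludes the origin and contains the rest of $\Gamma$ in its interior. A translation and a dilation make it the unit ball.

Give the origin weight $\varepsilon>0$ and every other point weight $1$. Then $r_j=2j+1$ for $j\le n-1$, and $r_n=2n$. Thus $r_n-r_{n-k}=2k-1$ for every $1\le k\le n$.

For $f\in P_{n-1}$, a mixed difference expresses $f(0)$ as a fixed linear combination of the other values of $f$ on $\Gamma$. So the localizing form is positive semidefinite for small $\varepsilon$.

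However, the zero set of $W$ is $\Gamma$, and $P_n$ interpolates on $\Gamma$. The representing measure is therefore unique, and it has an atom outside the ball. ∎
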